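\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title{Right Triangles in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many right angles can $n$ points in $\R^d$ determine? The answer is $\Theta(n^2\log n)$ for $d=2$, by Pach and Sharir, and $\Theta(n^{7/3})$ for $d=3$, by Apfelbaum and Sharir. For $d\geq 4$, an example of Purdy shows that a positive proportion of all triangles can be right angled. We determine the largest possible proportion in every dimension $d\geq 4$, together with the order of the second term. With $m=\lfloor d/2\rfloor+1$, the maximum number of right triangles is $\binom m3(n/m)^3+\Theta(n^2)$ if $d$ is even, and $\binom m3(n/m)^3+\Theta(n^{7/3})$ if $d$ is odd.

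The lower bound comes from a chain of two lines and $m-2$ circles. For the upper bound we compute the Lagrangian of a $3$-uniform hypergraph whose vertices are subsets of Euclidean space, and we describe all of its optimal weightings.
\end{abstract}

\section{Introduction}

The repeated angle problem asks how often one angle can occur among the triples of an $n$-element point set. It goes back to Conway, Croft, Erd\H{o}s and Guy~\cite{CCEG}; see~\cite[Ch.~6.2]{BMP} for its history. We consider the right angle. Let $R_d(n)$ be the maximum number of right triangles spanned by $n$ points in $\R^d$, and call a set attaining this maximum \emph{extremal}.

Pach and Sharir~\cite{PS} proved that $R_2(n)=\Theta(n^2\log n)$, and Apfelbaum and Sharir~\cite{AS} proved that $R_3(n)=\Theta(n^{7/3})$. In dimension four the problem changes its nature: Purdy~\cite{Purdy} observed that points placed on two lines and a circle can span cubically many right triangles. For $d\geq4$ the question is therefore to find the leading constant, which to our knowledge was not known in any of these dimensions. We find this constant for all $d\ge4$, and also the order of magnitude of the next term.

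\begin{theo}\label{main}
Let $d\geq 4$ be fixed and let $m=\lfloor d/2\rfloor+1$. Then
\[
R_d(n)=\binom m3\Big(\frac nm\Big)^3+
\begin{cases}
\Theta(n^2)&\text{if $d$ is even,}\\
\Theta(n^{7/3})&\text{if $d$ is odd.}
\end{cases}
\]
\end{theo}

For example, the main term is $n^3/27$ in dimensions $4$ and $5$, and $n^3/16$ in dimensions $6$ and $7$. For $d=3$ the main term vanishes and the formula becomes the theorem of Apfelbaum and Sharir. Our proof also restricts the shape of the extremal sets.

\begin{theo}\label{cover}
For every $d\geq4$ there is a constant $C$ such that every extremal set in $\R^d$ is covered by at most $C$ lines and circles if $d$ is even, and by at most $C$ planes and $2$-dimensional spheres if $d$ is odd.
\end{theo}

Throughout the paper $d\geq 4$ is fixed, implied constants depend only on $d$, and
\[
m=\lfloor d/2\rfloor+1,\qquad \rho=\frac{6}{m^3}\binom m3=\frac{(m-1)(m-2)}{m^2}.
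\]
Thus $m\geq3$ and $2m-2\leq d\leq 2m-1$.

The remainder of this section contains related work, the constructions, and a short derivation of the main term for $d=4$. Section~\ref{forbidden} collects the geometric restrictions on right triangles that we need. In Section~\ref{lagrangian} we solve a weighted version of the problem and apply it to extremal sets. The proofs of both theorems are completed in Section~\ref{final}.

\subsection{Related work}

Angles other than the right angle behave differently in $\R^4$. Purdy~\cite{Purdy} showed that such an angle occurs $o(n^3)$ times, and Apfelbaum and Sharir~\cite{AS} improved the bound to $n^{5/2+o(1)}$.

The model for Theorem~\ref{main} is the unit distance problem in dimension $d\ge 4$. There the main term is given by the Lenz construction, which uses $\lfloor d/2\rfloor$ concentric, pairwise orthogonal circles. The second term is $\Theta(n)$ for even $d$, by Erd\H{o}s~\cite{Erdos}, and $\Theta(n^{4/3})$ for odd $d$, by Erd\H{o}s and Pach~\cite{EP}. Swanepoel~\cite{Swanepoel} described the extremal sets.

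The closest work on triangles is that of Clemen, Dumitrescu and Liu~\cite{CDL}, who proved that the Lenz construction is asymptotically optimal for equilateral triangles when $d\geq6$; see also Clemen and Liu~\cite{CL} for odd dimensions. They show that a large complete multipartite configuration forces pairwise orthogonal subspaces, and then count dimensions. We use this idea as well. For right triangles, however, some of the subspaces may be lines, so the dimension count allows as many as $d-1$ parts. Most of our work goes into showing that the additional parts are of no use.

Lagrangians of graphs are due to Motzkin and Straus~\cite{MS}. The reduction of a hypergraph Lagrangian to the case where every pair is covered by an edge is due to Frankl and R\"odl~\cite{FR}. Balogh, Clemen and Dumitrescu~\cite{BCD} combined this reduction with geometric restrictions to count almost congruent triangles in the plane.

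\subsection{Constructions}\label{constructions}

Write $\R^d=E_1\oplus\dots\oplus E_m$ as an orthogonal sum. Here $E_1$ and $E_m$ have dimension $1$ and the other summands have dimension $2$, except that $\dim E_2=3$ if $d$ is odd. Fix unit vectors $e_i\in E_i$, and for $u\in E_i$ put
\[
v_i(u)=(e_1,\dots,e_{i-1},u,-e_{i+1},\dots,-e_m).
\]
Let $V_i=\{v_i(u):u\in E_i\}$ for $i\in\{1,m\}$, and $V_i=\{v_i(u):|u|=1\}$ for $1<i<m$. If $i<k<j$, $x\in V_i$, $y\in V_j$ and $z=v_k(u)\in V_k$, then $x-z\in E_i\oplus\dots\oplus E_k$ and $y-z\in E_k\oplus\dots\oplus E_j$. Hence
\[
(x-z)\cdot(y-z)=(-e_k-u)\cdot(e_k-u)=0.
\]
Distribute $n$ points as evenly as possible among $V_1,\dots,V_m$, avoiding the points $v_i(\pm e_i)$ so that the $m$ groups are disjoint. This gives $\binom m3(n/m)^3-O(n)$ right triangles. For $d=4$ it is Purdy's example. We obtain the second terms as follows.

\medskip\noindent
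(a) Let $d$ be even. Place $n-1$ points as above and add the point $p=v_1(e_1)=v_2(-e_2)$. Since $p\in V_1\cap V_2$, it forms a right triangle with any two points from different groups, unless possibly these are $x\in V_1$ and $y\in V_2$. In that case $x-p\in E_1$ and $y-p\in E_2$, so the triangle is again right angled. The number of right triangles is at least
\[
\binom m3\Big(\frac{n-1}m\Big)^3+\binom m2\Big(\frac nm\Big)^2-O(n)=\binom m3\Big(\frac nm\Big)^3+\frac{m-1}{m^2}\,n^2-O(n).
\]

\noindent
(b) Let $d$ be odd. As in the construction of Erd\H{o}s, Hickerson and Pach~\cite{EHP} for repeated distances, we transfer point-line incidences to a sphere. Write a unit vector $u\neq e_2$ of $E_2$ as $u=he_2+u_\perp$ with $u_\perp\perp e_2$, and let $\sigma(u)=u_\perp/(1-h)$ be its stereographic projection. For $x\in V_1$,
\[
\big(x-v_2(u)\big)\cdot\big(v_2(u')-v_2(u)\big)=-(e_2+u)\cdot(u'-u)=(1+h)(1-h')-u_\perp\cdot u'_\perp .
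\]
As $|\sigma(u)|^2=(1+h)/(1-h)$, this is zero exactly when $\sigma(u')\cdot\sigma(u)=|\sigma(u)|^2$. For $\sigma(u)\ne0$ this says that $\sigma(u')$ lies on the line whose closest point to the origin is $\sigma(u)$.

Take $N=\lfloor n/(2m)\rfloor$ points and $N$ lines in the plane with $\Omega(N^{4/3})$ incidences (see~\cite[Ch.~7.1]{BMP}), and choose the origin generically. Let the group on $V_2$ contain the points that correspond under $\sigma$ to the $N$ given points and to the $N$ feet of the perpendiculars from the origin to the lines. Each incidence gives a right triangle with each point of the group on $V_1$. These are $\Omega(n^{7/3})$ further right triangles.

\subsection{A warm-up: The main term in dimension four}

Let $X,Y,Z$ be nonempty point sets. We say that $(X,Y;Z)$ is \emph{right} if
\[
(x-z)\cdot(y-z)=0\qquad\text{for all }x\in X,\ y\in Y,\ z\in Z.
\]
We then call $Z$ the \emph{apex} and $X,Y$ the \emph{legs}. The triple $\{X,Y,Z\}$ is \emph{right} if this holds for some choice of the apex. In this notation a point $p$ stands for the set $\{p\}$.

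A \emph{cluster} is a set of at least three points. We write $W(X)$ for the linear span of the differences of points of $X$, and $\dim X=\dim W(X)$. Two sets $X,Y$ are \emph{orthogonal} if $W(X)\perp W(Y)$. By Lemma~\ref{basic} below, the members of a right triple of clusters are pairwise orthogonal, and the apex has dimension at least $2$.

This already yields $R_4(n)=n^3/27+o(n^3)$. We refer to $3$-uniform hypergraphs as $3$-graphs. Let $K_4^-$ and $F_5$ be the $3$-graphs with edges $123,124,134$ and $123,124,345$, respectively. By a theorem of Bollob\'as~\cite{Bollobas}, applied in a similar way in~\cite{BCD}, an $n$-vertex $3$-graph containing neither of them has at most $n^3/27$ edges. Suppose that $n$ points in $\R^4$ span $(1/27+\varepsilon)n^3$ right triangles, where $\varepsilon>0$ is fixed and $n$ is large. By supersaturation (see~\cite{Keevash}), the right triangles contain a large blow-up of $K_4^-$ or $F_5$. By the product Ramsey theorem we may shrink its classes to clusters so that each edge becomes a right triple. In both cases the clusters $1,2,3,4$ are pairwise orthogonal and one of them is an apex. Their dimensions sum to at least $5$, which is impossible.

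\section{Forbidden Hypergraphs}\label{forbidden}

We will need an ultrapower of $\R$ in Section~\ref{application}. For this reason we work in $\K^d$, where $\K$ is a real closed field, until further notice. The definitions above make sense there.

Let $\cH$ be the $3$-graph whose vertices are all clusters in $\K^d$ and whose edges are the right triples. We denote by $\pi_X$ the orthogonal projection onto $W(X)$. Note that $\pi_X$ is injective on $X$ and constant on every set orthogonal to $X$.

\subsection{Elementary geometry}

\begin{lemma}\label{basic}
Let $(X,Y;Z)$ be right, and let $x\in X$, $y\in Y$, $z\in Z$.
\begin{itemize}
\item[(a)] The sets $X,Y,Z$ are pairwise orthogonal.
\item[(b)] $\pi_X(y)=\pi_X(z)$ and $\pi_Y(x)=\pi_Y(z)$.
\item[(c)] If $Z$ is a cluster, then $\dim Z\geq2$ and $\pi_Z(Z)$ lies on a unique sphere in $W(Z)$. This sphere has positive radius, and its center $o_Z$ satisfies $\pi_Z(x)+\pi_Z(y)=2o_Z$.
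\end{itemize}
\end{lemma}

\begin{proof}
Subtracting the equations for $x$ and $x'\in X$ gives $(x-x')\cdot(y-z)=0$, that is, $\pi_X(y)=\pi_X(z)$. In particular $\pi_X$ is constant on $Y\cup Z$. Together with the symmetric statement, this proves (a) and (b).

For (c), rewrite the equation as $|z-\frac{x+y}2|^2=\frac14|x-y|^2$. Since $z-\pi_Z(z)$ is constant on $Z$, all points of $\pi_Z(Z)$ have the same distance from $\pi_Z(\frac{x+y}2)$. There are at least three such points, so the distance is positive and the points are not collinear. The sphere is unique because $\pi_Z(Z)$ affinely spans $W(Z)$.
\end{proof}

\begin{lemma}\label{nonneg}
Let $\{X,Z,L\}$ and $\{X',Z,L\}$ be right triples of clusters in which $X$ and $X'$, respectively, are legs. Then $\pi_L(x-z)\cdot\pi_L(x'-z)\geq0$ for all $x\in X$, $x'\in X'$, $z\in Z$.
\end{lemma}

\begin{proof}
If $L$ is a leg of one of the triples, then one factor is zero by Lemma~\ref{basic}(b). Otherwise both factors equal $2(o_L-\pi_L(z))$ by Lemma~\ref{basic}(c).
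\end{proof}

\subsection{Restrictions on subgraphs of $\cH$}

The next lemma says that three or more legs that pairwise share an apex need extra dimensions.

\begin{lemma}\label{star}
Let $q\geq3$ and $\ell\ge0$, and let $X_1,\dots,X_q,Z,L_1,\dots,L_\ell$ be pairwise orthogonal clusters with $\dim L_h\geq2$ for all $h$. Suppose that $(X_i,X_j;Z)$ is right for all $i\neq j$. Let $I$ be the set of those $i$ for which every triple $\{X_i,Z,L_h\}$, $1\le h\le\ell$, is right with $X_i$ as a leg. Then
\[
|I|\leq d-1-q-2\ell.
\]
\end{lemma}

\begin{proof}
Let $U$ be the orthogonal complement of the sum of the spaces $W(\cdot)$ of all the given clusters. Then $\dim U\leq d-2-q-2\ell$. Choose $x_i\in X_i$ and $z\in Z$, and put $u_i=x_i-z$. For distinct $i,j\in I$, we expand $0=u_i\cdot u_j$ along the resulting orthogonal decomposition of $\K^d$.

Each $W(X_h)$ contributes zero, since $\pi_{X_h}(u_i)=0$ whenever $i\neq h$ by Lemma~\ref{basic}(b). Each $W(L_h)$ contributes a nonnegative term by Lemma~\ref{nonneg}. Any two of the $q\geq3$ vectors $\pi_Z(x_h)$ sum to $2o_Z$, so all of them equal $o_Z$. Hence $W(Z)$ contributes $|o_Z-\pi_Z(z)|^2>0$.

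It follows that the projections onto $U$ of the vectors $u_i$, $i\in I$, have pairwise negative inner products. Such a family has at most $\dim U+1$ members.
\end{proof}

A \emph{frame} is a tuple $\cV=(V_1,\dots,V_m)$ of clusters, any three of which form a right triple. At most two members of a frame have dimension $1$, because each triple has an apex. A nonempty set $X$ \emph{replaces} $V_i$ if $\{X,V_j,V_l\}$ is right for all distinct $j,l\neq i$. For a fixed frame we abbreviate $\pi_{V_k}$ and $o_{V_k}$ to $\pi_k$ and $o_k$.

\begin{lemma}\label{shape}
Every member of a frame lies on a line or a circle if $d$ is even, and on a plane or a $2$-dimensional sphere if $d$ is odd.
\end{lemma}

\begin{proof}
Let $\epsilon=d-(2m-2)\in\{0,1\}$. The dimensions of the members other than $V_i$ sum to at least $2m-4$. If $V_i$ is the apex of some triple of the frame, then it lies on a sphere and $\dim V_i\leq2+\epsilon$. If it is not, then at most one other member has dimension $1$, and so $\dim V_i\leq1+\epsilon$.
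\end{proof}

\begin{lemma}\label{twins}
For every frame $\cV$ and every $i$ there is a plane $\Pi_i$ with the following property. Suppose that the clusters $Y$ and $Y'$ both replace $V_i$, and that $\{Y,Y',z\}$ is right for a point $z$. Then $d$ is odd, $Y\cup Y'\cup\{z\}\subseteq\Pi_i$, and $z$ is uniquely determined by $Y$ and $Y'$.
\end{lemma}

\begin{proof}
Let $U$ be the orthogonal complement of $\bigoplus_{l\neq i}W(V_l)$. By Lemma~\ref{basic}(a), $W(Y)$ and $W(Y')$ are orthogonal subspaces of $U$. If none of the $V_l$ with $l\neq i$ has dimension $1$, then $\dim U\leq1$. If two of them do, then $\dim U\leq3$, while both $Y$ and $Y'$ are apexes and have dimension at least $2$. In these two cases no such $Y,Y',z$ exist.

So exactly one $V_j$ with $j\neq i$ has dimension $1$, and $\dim U\leq d-(2m-3)$. Hence $d$ is odd, $\dim Y=\dim Y'=1$ and $U=W(Y)\oplus W(Y')$. Fix points $v_l\in V_l$. For $l\notin\{i,j\}$ the triple $\{Y,V_j,V_l\}$ has apex $V_l$, so every $y\in Y$ satisfies
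\[
\pi_l(y)=2o_l-\pi_l(v_j)\qquad\text{and}\qquad\pi_j(y)=\pi_j(v_l).
\]
There is such an $l$ because $m\geq3$. These equations show that the projection of $y$ onto $U^\perp$ is a vector $c$ depending only on $\cV$ and $i$. The same holds for $Y'$. Put $\Pi_i=c+U$.

As $Y$ and $Y'$ have dimension $1$, the apex of $\{Y,Y',z\}$ is $z$. For $y\in Y$ and $y'\in Y'$, Lemma~\ref{basic}(b) gives $\pi_Y(z)=\pi_Y(y')$ and $\pi_{Y'}(z)=\pi_{Y'}(y)$. This determines the projection of $z$ onto $U$, and shows that $U$ contributes zero to $(y-z)\cdot(y'-z)=0$. The contribution of $U^\perp$ is the squared distance from $z$ to $\Pi_i$. Thus $z\in\Pi_i$, and $z$ is unique.
\end{proof}

\begin{lemma}\label{extension}
Let $\cV$ be a frame and let $X$ be a cluster such that $\{X,V_i,V_j\}$ is right for at least $\binom{m-1}2$ pairs $ij$. Then there are exactly $\binom{m-1}2$ such pairs, and $X$ replaces a member of $\cV$.
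\end{lemma}

\begin{proof}
Let $G$ be the graph on $\{1,\dots,m\}$ formed by these pairs. It suffices to show that $G$ has an isolated vertex, so suppose that it has none. Then $G$ is connected, since otherwise $m\geq4$ and $G$ has at most $1+\binom{m-2}2<\binom{m-1}2$ edges.

The cluster $X$ is orthogonal to all members of $\cV$, whose dimensions sum to at least $2m-2\geq d-1$. After relabeling, it follows that $X,V_1,V_m$ have dimension $1$ and
\begin{equation}\label{decomp}
\K^d=W(X)\oplus W(V_1)\oplus\dots\oplus W(V_m).
\end{equation}
In particular $X,V_1,V_m$ are never apexes. By Lemma~\ref{basic}(b) and the connectivity of $G$, the map $\pi_X$ is constant on $V_1\cup\dots\cup V_m$.

Let $1<k<m$, so that $(V_1,V_m;V_k)$ is right. For a cluster $Y$ orthogonal to $V_k$, put $c_k(Y)=\pi_k(y)-o_k$, where $y\in Y$ is arbitrary. For every right triple $\{Y,Y',V_k\}$ of clusters, Lemma~\ref{basic} gives
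\begin{equation}\label{sign}
c_k(Y)=-c_k(Y')\ \text{ if $V_k$ is the apex},\qquad c_k(Y)=c_k(Y')\ \text{ if $V_k$ is a leg}.
\end{equation}
We claim that $c_k(V_1)\neq0$. Choose $v_l\in V_l$ and expand $0=(v_1-v_k)\cdot(v_m-v_k)$ along~\eqref{decomp}. The spaces $W(X),W(V_1),W(V_m)$ contribute zero, and the other $W(V_l)$ with $l\ne k$ contribute nonnegative terms by Lemma~\ref{nonneg}. If $c_k(V_1)=0$, then also $c_k(V_m)=0$, and $W(V_k)$ contributes $|o_k-\pi_k(v_k)|^2>0$. This proves the claim.

By~\eqref{sign}, $c_k(V_l)=\pm c_k(V_1)$ for every $l\neq k$. Since $k$ has a neighbor in $G$, there is a unique sign $s_k\in\{-1,1\}$ with $c_k(X)=s_kc_k(V_1)$. Put $s_1=-1$ and $s_m=1$. We check that adjacent vertices of $G$ have equal signs.

The pair $1m$ is not an edge, because $\{X,V_1,V_m\}$ has no possible apex. If $1k$ is an edge, then $s_k=-1$ by~\eqref{sign}, and if $km$ is an edge, then $s_k=1$. Finally, let $kl$ be an edge with $1<k<l<m$. By~\eqref{sign}, $s_k=(-1)^\alpha$, where $\alpha$ is the number of the two triples $\{X,V_k,V_l\}$ and $\{V_1,V_k,V_l\}$ that have apex $V_k$. The other $2-\alpha$ triples have apex $V_l$, so $s_l=(-1)^{2-\alpha}=s_k$. Since $s_1\neq s_m$, this contradicts the connectivity of $G$.
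\end{proof}

\section{Lagrangian Method}\label{lagrangian}

A \emph{weighting} is a nonnegative real function $w$ on the vertices of $\cH$ with finite or countable support and total sum $1$. Define
\[
\lambda(w)=6\sum_{\{X,Y,Z\}\in\cH}w_Xw_Yw_Z,\qquad
\deg_w(X)=2\sum_{\{Y,Z\}:\,\{X,Y,Z\}\in\cH}w_Yw_Z,
\]
and let $\cod_w(X,Y)$ be the total weight of the clusters $Z$ with $\{X,Y,Z\}\in\cH$. Thus $\lambda(w)$ is the probability that three independent samples from $w$ form an edge.

Moving weight $\varepsilon$ from $Y$ to $X$ changes $\lambda$ by
\begin{equation}\label{move}
3\varepsilon\big(\deg_w(X)-\deg_w(Y)\big)-6\varepsilon^2\cod_w(X,Y).
\end{equation}
Hence, if $w$ maximizes $\lambda$ among the weightings on some set of clusters, then every cluster in its support has degree $\lambda(w)$. We say that $w$ \emph{covers pairs} if $\cod_w(X,Y)>0$ for all distinct $X,Y$ in its support. By~\eqref{move}, a maximizer on a finite set with the smallest possible support covers pairs.

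We also use the Motzkin--Straus theorem~\cite{MS}: if a graph has clique number at most $\omega$ and nonnegative vertex weights $y_i$ with sum $\varphi$, then $2\sum_{ij\in E}y_iy_j\leq(1-1/\omega)\varphi^2$.

\begin{lemma}\label{value}
Every weighting satisfies $\lambda(w)\leq\rho$. If $\lambda(w)=\rho$, and $w$ has finite support and covers pairs, then its support is a frame and all its weights equal $1/m$.
\end{lemma}

\begin{proof}
Let $w$ have finite support, cover pairs, and maximize $\lambda$ among the weightings on its support. Assume that $\lambda(w)\geq\rho$. We show that $w$ is the uniform weighting of a frame. By the remarks above this proves the lemma for finite supports, and the inequality for countable supports follows by taking limits.

Let $H$ be the subgraph of $\cH$ induced by the support. Its vertices, which we denote by $i,j,k,l$, are pairwise orthogonal clusters. Fix an apex in each edge of $H$. Let $A$ be the set of vertices that are the apex of some edge, and let $B$ be the set of the other vertices. Put
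\[
s=|A|\ge1,\qquad r=m-s,\qquad a=\frac1m,\qquad\varphi=\sum_{i\in B}w_i.
\]
Counting dimensions gives $0\le|B|\leq d-2s\leq2r-1$. If $r=1$, then $H$ has at most $m$ vertices, and we are done by Maclaurin's inequality. So assume $r\geq2$. The \emph{link} of a vertex is the graph formed by the pairs that make an edge of $H$ with it.

\begin{claim}\label{link}
For every $k\in A$, the link of $k$ has no clique of size $m$, and $w_k\leq a$.
\end{claim}

\begin{proof}
Consider a clique in the link with $q$ vertices in $B$ and $\ell$ vertices in $A$. If $q\leq2$, then $q+\ell\leq s+1\leq m-1$. If $q\geq3$, then Lemma~\ref{star} applies with $|I|=q$ and gives $2(q+\ell)\leq d-1\leq2m-2$. Now the Motzkin--Straus theorem yields
\[
(1-a)^2\,\frac{m-2}{m-1}=\rho\leq\deg_w(k)\leq(1-w_k)^2\,\frac{m-2}{m-1}.\qedhere
\]
\end{proof}

For $k\in A$ put $\delta_k=a-w_k$. Then $0\leq\delta_k\leq a$ and $\sum_{k\in A}\delta_k=\varphi-ra$. In particular $\varphi\geq ra\geq2a$. We measure the missing edges at $k\in A$ by
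\[
N_k=\sum_{\substack{(i,j)\in B^2\\ ijk\notin H}}w_iw_j,\qquad
M_k=\sum_{\substack{i\in B,\ l\in A\setminus\{k\}\\ ikl\notin H}}w_iw_l,
\]
where the first sum includes the terms with $i=j$.

\begin{claim}\label{missing}
For every $k\in A$ we have $N_k+M_k\geq2a\varphi-ra^2-\sum_{l\in A\setminus\{k\}}\delta_l^2$.
\end{claim}

\begin{proof}
For $i\in B$, let $t_i$ be the total weight of the vertices $l\in A\setminus\{k\}$ with $ikl\notin H$. Then $N_k+M_k$ is at least the minimum of
\[
f(y)=\sum_{(i,j)\in B^2,\ ijk\notin H}y_iy_j+\sum_{i\in B}t_iy_i
\]
over all nonnegative vectors $y\in\R^B$ with sum $\varphi$. If $i\neq j$ and $ijk\notin H$, then $f$ is affine in the direction that moves weight from $j$ to $i$. So the minimum is attained at a vector supported on a clique $Q\subseteq B$ of the link of $k$. Writing $\xi_+=\max\{\xi,0\}$, we have for this vector
\[
f(y)=\sum_{i\in Q}(y_i^2+t_iy_i)\geq2a\varphi-\sum_{i\in Q}\Big(a-\frac{t_i}2\Big)_+^2 .
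\]
If $|Q|\leq r$, we are done. Otherwise $|Q|=r+e\geq3$, where $1\leq e\leq r-1$.

Let $\xi_1\leq\dots\leq\xi_{s-1}$ be the weights of the vertices in $A\setminus\{k\}$. Lemma~\ref{star} with $\ell=0$ gives $2(r+e)\leq2m-2$, that is, $e\leq s-1$. Let $1\le j\le e$. If $i\in Q$ and $t_i<\xi_j$, then $ikl\in H$ for each of the last $s-j$ vertices $l$ in this ordering. By Lemma~\ref{star}, applied to these vertices, the number of such $i$ is at most
\[
2m-2-(r+e)-2(s-j)=r-e+2(j-1).
\]
So if the numbers $t_i$, $i\in Q$, are listed in increasing order, then those in positions $r-e+2j-1$ and $r-e+2j$ are at least $\xi_j$. Therefore
\[
\sum_{i\in Q}\Big(a-\frac{t_i}2\Big)_+^2\leq(r-e)a^2+2\sum_{j=1}^e\Big(a-\frac{\xi_j}2\Big)^2
=ra^2+\sum_{j=1}^e\Big((a-\xi_j)^2-\frac{\xi_j^2}2\Big).
\]
The last sum is at most $\sum_{l\in A\setminus\{k\}}\delta_l^2$.
\end{proof}

Take three independent samples from $w$, and let $\eta$ be the probability that they are three distinct vertices of $A$ that do not form an edge. Sorting all outcomes that are not edges by the number of samples in $B$, we get
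\[
1-\lambda(w)=\varphi^3+3\sum_{k\in A}w_k(N_k+M_k)+\sum_{k\in A}(3w_k^2-2w_k^3)+\eta .
\]
By Claim~\ref{missing},
\[
\sum_{k\in A}w_k(N_k+M_k)\geq(1-\varphi)(2a\varphi-ra^2)-\sum_{k\in A}\delta_k^2(1-\varphi-a+\delta_k),
\]
and substituting $w_k=a-\delta_k$ gives
\[
\sum_{k\in A}(3w_k^2-2w_k^3)=s(3a^2-2a^3)-6a(1-a)(\varphi-ra)+\sum_{k\in A}\delta_k^2(3-6a+2\delta_k).
\]
We combine these three formulas, using $(r+s)a=1$ and $1-\rho=3a-2a^2$. The result is
\[
\rho-\lambda(w)\geq(\varphi-2a)^3+(r-2)a^2(3\varphi-4a)+\sum_{k\in A}\delta_k^2(3\varphi-3a-\delta_k)+\eta .
\]
Since $\varphi\geq2a$, $r\geq2$ and $\delta_k\leq a$, every term on the right is nonnegative. Hence $\lambda(w)=\rho$, $\varphi=2a$, $r=2$, $\eta=0$, and $w_k=a$ for all $k\in A$. Moreover, Claim~\ref{missing} holds with equality, so $N_k+M_k=2a^2$ for all $k\in A$.

On the other hand,
\[
3a-2a^2=1-\deg_w(k)=(2a-a^2)+(m-3)a^2+N_k+2M_k,
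\]
which gives $N_k+2M_k=2a^2$. Thus $M_k=0$ and $N_k=\varphi^2/2$. In particular, all triples with at least two vertices in $A$ are edges. By Claim~\ref{link}, the link of $k$ has no triangle in $B$.

As $|B|\leq3$ and $N_k=\varphi^2/2$, the link of $k$ on $B$ is either an edge on two vertices of weight $a$, or a path on three vertices whose middle vertex has weight $a$. In the second case the middle vertex is the only vertex of $B$ with weight $a$, so it is the same for all $k\in A$. The two ends of the path then lie in no common edge, although $w$ covers pairs. Hence $|B|=2$, and $H$ is a frame with equal weights.
\end{proof}

\begin{lemma}\label{optimal}
If $\lambda(w)=\rho$, then the support of $w$ induces a complete $m$-partite subgraph of $\cH$, and each part has weight $1/m$.
\end{lemma}

\begin{proof}
Call a weighting \emph{optimal} if its value is $\rho$. By Lemma~\ref{value} and~\eqref{move}, all clusters in the support of an optimal weighting have degree $\rho$. Let $X\ne Y$ be in the support of $w$, with $\cod_w(X,Y)=0$. Moving weight $\varepsilon$ from $Y$ to $X$ gives another optimal weighting, and changes the degree of any $V$ in the support by $2\varepsilon(\cod_w(V,X)-\cod_w(V,Y))$. Therefore
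\begin{equation}\label{codegree}
\cod_w(V,X)=\cod_w(V,Y)\qquad\text{for all $V$ in the support of $w$.}
\end{equation}

For finite supports we use induction on the size of the support. If $w$ covers pairs, then Lemma~\ref{value} applies. Otherwise take $X,Y$ as above and move all the weight of $Y$ to $X$. By induction, the new support is complete $m$-partite, with parts of weight $1/m$ in the new weighting. By~\eqref{codegree}, no edge within the support contains $Y$ and a member of the part of $X$. Two members of one part replace the same member of a frame, so by the uniqueness in Lemma~\ref{twins} they do not form an edge with $Y$. Since $\deg_w(Y)=\rho$, the cluster $Y$ forms an edge with any two clusters from different parts not containing $X$. So $Y$ can be added to the part of $X$.

Now let the support be countable. By~\eqref{codegree}, having codegree zero is an equivalence relation on it. Clusters from different classes are orthogonal, so there are at most $d$ classes. Choose a random representative from each class, independently and with probability proportional to $w$, and give it the weight of its whole class. No edge meets a class twice, so the expected value of $\lambda$ is $\rho$. Hence every outcome is optimal. By averaging, the weighting remains optimal however the weight is distributed within each class.

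The finite case now shows that every finite subset of the support that meets all classes is complete $m$-partite, and that each of its parts has weight $1/m$ after such a redistribution. These partitions are compatible under inclusion, so the whole support is complete $m$-partite. Its parts are then the equivalence classes, and each has weight $1/m$.
\end{proof}

\subsection{Application to extremal sets}\label{application}

A set in $\K^d$ is \emph{round} if it is the solution set of a system of equations of the form $\alpha|x|^2+b\cdot x+c=0$. Thus the nonempty round sets are the affine subspaces and the spheres of all dimensions. The \emph{rank} of a round set $S$ is the dimension of the affine hull of $\{(x,|x|^2):x\in S\}$. A proper round subset of $S$ has smaller rank. The equation $(x-z)\cdot(y-z)=0$ defines a round set in each of its three variables when the other two are fixed.

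\begin{lemma}\label{structure}
There is a constant $C_0$ such that for every extremal set $P\subseteq\R^d$ there is a frame $\cV$ in $\R^d$ for which all but at most $C_0$ points of $P$ replace a member of $\cV$.
\end{lemma}

\begin{proof}
Suppose not. Then there are extremal sets $P_1,P_2,\dots$ such that, for every frame, more than $\nu$ points of $P_\nu$ replace none of its members. In particular $|P_\nu|\to\infty$. Fix a nonprincipal ultrafilter on the positive integers. Let $\K$ be the corresponding ultrapower of $\R$, let $P\subseteq\K^d$ be the ultraproduct of the sets $P_\nu$, and let $\mu$ be the Loeb measure obtained from their uniform distributions, regarded as a measure on $\K^d$.

We use three standard facts about ultraproducts (see~\cite{ES,Goldblatt}): \L o\'s's theorem, the Fubini theorem for Loeb measures, and the fact that an internal set is either finite or uncountable. Round sets are internal and hence measurable. Single points have measure zero.

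\medskip\noindent
{\bf Step 1: A weighting.} We define families $\cS_0,\dots,\cS_{d+1}$ recursively. For a round set $S$ of rank $j$, let $S^\circ$ be obtained from $S$ by removing all members of $\cS_0\cup\dots\cup\cS_{j-1}$. Put $S$ in $\cS_j$ if $\mu(S^\circ)>0$.

We claim that $\cS_j$ is countable, and that every round set of rank at most $j$ is covered by the members of $\cS_0\cup\dots\cup\cS_j$ up to a null set. Assume this for smaller ranks. The covering statement is then immediate from the definition. For $S\in\cS_j$, the induction hypothesis gives that
\begin{equation}\label{generic}
\text{every proper round subset of $S$ meets $S^\circ$ in a null set.}
\end{equation}
So the sets $S^\circ$ with $S\in\cS_j$ have pairwise null intersections, and $\cS_j$ is countable.

Let $\cS=\bigcup_j\cS_j$. Since $\K^d$ is round, the sets $S^\circ$ with $S\in\cS$ partition $\K^d$ up to null sets. All members of $\cS$ are infinite, so $w_S=\mu(S^\circ)$ defines a weighting.

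Let $X,Y,Z\in\cS$, and suppose that $(X,Y;Z)$ is not right. The points $x\in X$ for which $(x,Y;Z)$ is right form a proper round subset of $X$. For any other $x\in X$, the points $y\in Y$ for which $(x,y;Z)$ is right form a proper round subset of $Y$. For any other $y\in Y$, the same holds for the points $z\in Z$ for which $(x,y;z)$ is right. By~\eqref{generic} and the Fubini theorem, $(x,y;z)$ is right only on a null subset of $X^\circ\times Y^\circ\times Z^\circ$.

Consequently, $\lambda(w)$ is the ultralimit of the proportion of triples in $P_\nu$ that form right triangles. This is at least $\rho$ by Section~\ref{constructions}. By Lemmas~\ref{value} and~\ref{optimal}, $\cS$ is complete $m$-partite with parts of weight $1/m$. Every \emph{transversal}, that is, every choice of one member from each part, is a frame.

\medskip\noindent
{\bf Step 2: Degrees of points.} For $p\in\K^d$, let $D(p)$ be the measure of the set of pairs $(y,z)\in P^2$ for which $\{p,y,z\}$ is right. The argument just given, with two variables instead of three, shows that
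\begin{equation}\label{pointdegree}
D(p)=\sum_{(Y,Z)\in\cS^2:\ \{p,Y,Z\}\text{ is right}}w_Yw_Z .
\end{equation}
Any $S\in\cS$ is an ultraproduct of real round sets with at least three points. These are infinite, so there is a point $p'\in S\setminus P$. By~\eqref{pointdegree}, $D(p')\geq\deg_w(S)=\rho$. Exchanging a point of the extremal set $P_\nu$ for a point outside $P_\nu$ cannot increase the number of right triangles. Hence
\begin{equation}\label{mindegree}
D(p)\geq D(p')\geq\rho\qquad\text{for every }p\in P.
\end{equation}

\noindent
{\bf Step 3: Exceptional points.} For a transversal $\cV$, let $e(p,\cV)$ be the number of pairs $ij$ for which $\{p,V_i,V_j\}$ is right. Sort the points $p\in\K^d$ into finitely many classes according to which of these triples are right, and with which apexes. Lemma~\ref{extension} applies to every class with at least three points. So all but finitely many points $p$ satisfy
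\begin{equation}\label{good}
e(p,\cV)\leq\binom{m-1}2,\quad\text{with equality only if $p$ replaces a member of $\cV$.}
\end{equation}
Call $p$ \emph{exceptional} if~\eqref{good} fails for some transversal, or if $\{p,Y,Y'\}$ is right for some $Y,Y'$ in the same part of $\cS$. There are countably many transversals, and by Lemma~\ref{twins} each pair $Y,Y'$ gives at most one point. Hence there are only countably many exceptional points.

Let $p\in P$ be not exceptional. Choose a random transversal $\cV$ by selecting its members independently, taking $S$ with probability $mw_S$. By~\eqref{pointdegree} and~\eqref{mindegree},
\[
\mathbb E\,e(p,\cV)=\frac{m^2}2D(p)\geq\binom{m-1}2 .
\]
Every transversal has positive probability, so~\eqref{good} shows that $p$ replaces a member of every transversal.

Fix a transversal and shrink each of its members to three points. The result is a frame $\cV'$, and every point of $P$ that is not exceptional replaces a member of $\cV'$. The set of points of $P$ that replace no member of $\cV'$ is internal and countable, so it has some finite size $c$. By \L o\'s's theorem, for infinitely many $\nu$ there is a frame in $\R^d$ for which exactly $c$ points of $P_\nu$ replace no member. For $\nu>c$ this contradicts the choice of $P_\nu$.
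\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{cover}}\label{final}

We return to $\R^d$. For odd $d$ we need the planar bound $R_2(n)=O(n^2\log n)$ of Pach and Sharir~\cite{PS} and the following theorem.

\begin{theo}[Fox, Pach, Sheffer, Suk and Zahl~{\cite[Theorem 1.1]{FPSSZ}}]\label{zarankiewicz}
Let $G$ be a bipartite graph whose two vertex classes are sets of at most $n$ points in $\R^2$. Suppose that adjacency is given by a Boolean combination of at most $t$ polynomial equations and inequalities, each of degree at most $t$. If $G$ is $K_{k,k}$-free, then $G$ has $O_{k,t}(n^{4/3})$ edges.
\end{theo}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cover}]
The lower bounds in Theorem~\ref{main} were proved in Section~\ref{constructions}. Let $P$ be an extremal set of $n$ points, and let $\cV$ be the frame given by Lemma~\ref{structure}.

For each point $p\in P$ that replaces a member of $\cV$, record one index $i$ such that $p$ replaces $V_i$, and an apex for each of the $\binom{m-1}2$ right triples involved. Group the points with equal records, and discard the groups with fewer than three points as well as the points without a record. We have discarded $O(1)$ points, which lie in $O(n^2)$ triangles. The rest of $P$ is partitioned into $O(1)$ clusters. Each of them has an index $i$ and replaces $V_i$, so it is itself a member of a frame. Lemma~\ref{shape} now implies Theorem~\ref{cover}.

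By Maclaurin's inequality, at most $\binom m3(n/m)^3$ of the remaining triples consist of points with three different indices. It remains to count the right triangles $yy'z$ in which $y$ and $y'$ have the same index $i$. Fix the point $z$, the clusters $X\ni y$ and $X'\ni y'$ (possibly $X=X'$), and which of the three points is the apex. There are $O(n)$ such choices.

Let $G$ be the bipartite graph between a copy of $X$ and a copy of $X'$ whose edges are the pairs $(y,y')$ for which $\{y,y',z\}$ is right with the chosen apex. A copy of $K_{3,3}$ in $G$ consists of clusters $Y\subseteq X$ and $Y'\subseteq X'$ that both replace $V_i$ and for which $\{Y,Y',z\}$ is right.

\medskip\noindent
{\bf Case: $d$ is even.} By Lemma~\ref{twins}, $G$ is $K_{3,3}$-free. The neighborhood of a vertex $y\in X$ is the intersection of $X'$ with a round set. Since $X'$ lies on a line or a circle, this neighborhood has at most two points or is all of $X'$. The second alternative occurs for at most two vertices $y$. Hence $G$ has at most $4n$ edges, and we obtain $O(n^2)$ triangles in total.

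\medskip\noindent
{\bf Case: $d$ is odd.} The planes $\Pi_1,\dots,\Pi_m$ from Lemma~\ref{twins} contain $O(n^2\log n)$ right triangles of $P$. We count these separately, and delete from $G$ all pairs $(y,y')$ with $y,y',z\in\Pi_i$. By Lemma~\ref{twins}, the remaining graph is $K_{3,3}$-free.

Each of $X$ and $X'$ lies on a plane or a $2$-dimensional sphere. Map it to $\R^2$ by affine coordinates, or by stereographic projection from a point outside $P$. After clearing denominators, adjacency is a Boolean combination of $O(1)$ polynomial equations of degree $O(1)$. By Theorem~\ref{zarankiewicz} the graph has $O(n^{4/3})$ edges, and we obtain $O(n^{7/3})$ triangles in total.
\end{proof}

\end{document}
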